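\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fb}{\mathfrak b}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{\textbf{#1}}\ }

\title[No Gelation for Large Planar Flows with Mass Exchange]{No Gelation and Global Well-Posedness for Large Planar Flows of the Boltzmann Equation with Mass Exchange}
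\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove global well-posedness of the spatially inhomogeneous Boltzmann equation with mass exchange for large periodic data that depend on one space variable. Velocities range over $\R^3$ and masses over $(0,\infty)$. The collision rate is $\lambda(m,m_*)E^\gamma$, where $1/2<\gamma\le1$ and $\lambda$ may grow like $(m+m_*)^{1-\gamma}$. The redistribution law is any bounded symmetric density, and detailed balance is not assumed. The hard-sphere exponent $\gamma=1/2$ is covered under detailed balance. The solution conserves particle number, mass, momentum and energy, their local densities stay bounded on finite time intervals, and no gelation occurs. The data may contain vacuum. In place of the $H$-theorem we use an entropy weighted by mass and energy. It can grow only through collisions between particles of comparable weight that cross each other in the direction of the flow, and the number of these crossings can be bounded a priori.
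\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

When the particles of a gas trade mass as they collide, the size distribution evolves together with the velocity distribution. Every collision conserves mass, yet a chain of collisions might carry a positive amount of it to infinite size in finite time. This is \emph{gelation}, familiar from coagulation theory \cite{Ald,EMP}. In a moving gas the question is harder. Transport can sort the particles by size and pile them up, and collisions then act on local densities that no conservation law bounds. The purpose of this paper is to exclude gelation, and to solve the Cauchy problem, for large flows that depend on one space variable.

The Boltzmann equation with mass exchange (BME) was introduced by Degond and Liu \cite{DeL}, who formally derived fluid equations from it. Luo and Liu studied the spatially homogeneous equation with continuous masses. They obtained global solutions for bounded exchange rates in \cite{LLa}, and global solutions without gelation for regularly varying rates of at most linear growth in \cite{LLb}. Neither paper assumes detailed balance. In \cite{LLb}, collisions between two heavy particles are compensated by collisions of heavy particles with a reservoir of particles of bounded mass. That argument needs a lower bound for the reservoir and an upper bound for the mass. In the inhomogeneous problem both would be needed at every point of space, and neither is available. To our knowledge, no existence theory for the inhomogeneous BME has been given.

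For the classical Boltzmann equation, the large-data theory rests on the $H$-theorem. This is so for the renormalized solutions of DiPerna and Lions \cite{DL}, and for the one-dimensional weak solutions of Arkeryd \cite{Ark} and Cercignani \cite{Ce95,Ce05}. Biryuk, Craig and Panferov \cite{BCP} and Wynter \cite{Wy} constructed large strong solutions in one space dimension for bounded kernels that vanish at small relative speeds. Very recently, Zhu \cite{Zhu} proved global well-posedness for a single species of hard spheres in one space dimension. The BME presents two further obstacles. For a general redistribution law, no $H$-theorem is known. Even when there is one, the entropy counts particles, so it says almost nothing about the few heavy particles that could carry the mass to infinity.

We overcome both obstacles for collision rates $\lambda(m,m_*)E^\gamma$, where $E$ is the relative kinetic energy, $\lambda\lesssim(1+m+m_*)^p$, and
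\[
 \gamma>\tfrac12,\qquad p+\gamma\le1 .
\]
Under detailed balance we also treat $\gamma=1/2$, $p<1/2$. For all sufficiently decaying data, of any size, we construct a global conservative solution whose number, mass and energy densities are bounded on finite time intervals. It is unique, and it is stable under three-dimensional perturbations.

The proof starts from the functional
\[
 \mathcal E(f)=\iint Wf\log(W^Kf),\qquad W=1+m+m|v|^2 .
\]
Since $W$ is a collision invariant, a unit of $W$ can be followed through a collision, and its entropy rises on average by at most a constant. Two kinds of collision make $\mathcal E$ decrease. If the two weights are very unequal, the larger one is split and the term $K\log W$ drops. This is the Povzner mechanism \cite{Pov}, used for the mass in \cite{LLb}. If the weights are comparable and the relative velocity is nearly orthogonal to the flow direction, the collision spreads a thin set of directions over the sphere and the term $\log f$ drops. Cercignani controlled such collisions by entropy dissipation. Here a one-particle change of variables does it, with the weight $W$ and without reversibility. In every remaining collision the two particles cross in the direction of the flow. We count these crossings with interaction functionals of the kind introduced by Glimm \cite{Gl} and Bony \cite{Bo}. The result is a bound, linear in time, for $\iint W\log W\,f$ and for the $W$-weighted number of collisions. No reservoir is needed.

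Two more steps lead to uniqueness. The same division of the collisions gives a linear estimate in a weighted space $L^{1+\eta}$, and hence higher moments. Its use of Young's inequality follows the homogeneous $L^p$ theory \cite{DM}. Then a dispersive estimate for the gain term bounds the local densities. Here we adapt the norm of \cite{BCP}, and the closing of a logarithmically critical inequality by a space--time collision bound goes back to \cite{BCP,Wy}. We do not use \cite{Zhu}, and claim no priority for steps that apply equally to a single species.

Section~\ref{sec:model} states the assumptions and results. Section~\ref{sec:approx} proves the collision estimates and constructs approximate solutions. Section~\ref{sec:nogel} contains the no-gelation estimate, Section~\ref{sec:bounds} the moment and density bounds, and Section~\ref{sec:limit} the passage to the limit.

\section{Model, Assumptions, and Main Results}\label{sec:model}

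\subsection{Collision geometry with mass exchange}
Let $\T=\R/\mathbb Z$ and
\[
 Z=(0,\infty)\times\R^3,\qquad z=(m,v),\qquad dz=m^{3/2}\,dm\,dv .
\]
All densities are taken with respect to $dz$, so the unknown of \cite{LLa,LLb} is $m^{3/2}f$. A star marks the collision partner, and the subscript $1$ denotes the first component of a vector. For an incoming pair put
\begin{gather*}
 S=m+m_*,\qquad \theta=m/S,\qquad V=\theta v+(1-\theta)v_*,\qquad u=v-v_*,\\
 n=u/|u|,\qquad E=S\theta(1-\theta)|u|^2,\qquad r=\sqrt{E/S}\le|u| .
\end{gather*}
Given $\alpha\in(0,1)$ and $\sigma\in\mathbb S^2$, the outgoing particles are
\begin{equation}\label{eq:out}
 m'=\alpha S,\quad v'=V+\sqrt{\tfrac{1-\alpha}{\alpha}}\,r\sigma,\qquad
 m_*'=(1-\alpha)S,\quad v_*'=V-\sqrt{\tfrac{\alpha}{1-\alpha}}\,r\sigma .
\end{equation}
This is the collision rule of \cite{LLb} with $\sigma=R_\omega n$. It conserves $S$, $V$ and $E$, hence mass, momentum and energy. We write
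\[
 W=1+m+m|v|^2,\qquad \Sigma=W+W_*=W'+W_*' .
\]
Note that $1+S\le\Sigma$, $E\le\Sigma$, $\Sigma\le2WW_*$, and $\int_ZW^{-s}dz<\infty$ for $s>5/2$.

Let $d\sigma$ be the uniform probability on $\mathbb S^2$. The average over the outcomes of a collision and the collision rate are
\[
 \av{\Phi}=\int_0^1\!\!\int_{\mathbb S^2}\Phi\,g(\alpha)\,\fb(n\cdot\sigma)\,d\sigma\,d\alpha,
 \qquad B=\lambda(m,m_*)E^\gamma .
\]
Define
\begin{equation}\label{eq:Qplus}
 \int Q^+(f,h)\varphi\,dz=\iint B\av{\varphi(z')}fh_*\,dz\,dz_*,\qquad
 \nu[h]=\int Bh_*\,dz_* ,
\end{equation}
and $Q^-(f,h)=f\nu[h]$, $Q=Q^+-Q^-$. A direct computation gives
$dz\,dz_*=c\,S^{5/2}E^{1/2}\,dS\,dV\,dE\,d\theta\,dn$. Therefore
\begin{equation}\label{eq:inv}
 dz\,dz_*\,d\alpha\,d\sigma\quad\text{is invariant under the exchange }(\theta,n)\leftrightarrow(\alpha,\sigma),
\end{equation}
which swaps the incoming and outgoing pairs. In particular, \eqref{eq:Qplus} defines a function $Q^+(f,h)$. The equation for planar flows is
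\begin{equation}\label{eq:BME}
 \partial_tf+v_1\partial_xf=Q(f,f),\qquad f(0)=f_0,\qquad (x,z)\in\T\times Z .
\end{equation}

\subsection{Assumptions}\leavevmode

\textbf{(A1) Redistribution and scattering.} The functions $g$ and $\fb$ are bounded probability densities for $d\alpha$ and $d\sigma$, with $g(\alpha)=g(1-\alpha)$ and $\fb$ even.

Evenness is no restriction, because $(\alpha,\sigma)\mapsto(1-\alpha,-\sigma)$ only relabels the outgoing particles. By (A1), $z'$ and $z_*'$ have the same law, and this law is symmetric in $(z,z_*)$. Hence $Q^+$ is symmetric.

\textbf{(A2) Exchange rate.} The function $\lambda$ is measurable and symmetric. There are a measurable function $\kappa>0$, an exponent $p\ge0$ and a constant $C$ such that
\[
 C^{-1}\kappa(S)\le\lambda\le C\kappa(S),\qquad \kappa(S)\le C(1+S)^p,\qquad
 \kappa(S)\le C\frac{S}{\tilde S}\,\kappa(\tilde S)\quad(0<\tilde S\le2S).
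\]

\textbf{(A3) Exponents.} One of the following holds.
\begin{itemize}
\item[(a)] $1/2<\gamma\le1$ and $p\le1-\gamma$.
\item[(b)] $\gamma=1/2$, $p<1/2$, and $\lambda=\kappa(S)g(\theta)[\theta(1-\theta)]^{-j}$ for some $j\ge0$.
\end{itemize}
The last condition in (b) is detailed balance. Put $q=p+\gamma\le1$. Since $B/r=\lambda S^{1/2}E^{\gamma-1/2}$ and $0\le\gamma-\frac12\le\frac12$, we have
\begin{equation}\label{eq:B}
 B\le C\Sigma^q,\qquad
 \frac B{|u|}\le\frac Br\le C\Sigma^q\Big(\frac{SE}{\Sigma^2}\Big)^{\gamma-1/2}\le C\Sigma^q .
\end{equation}

\textbf{Initial conditions.} Fix $\eta=1/20$ and let $U(\tau)f(x,z)=f(x-\tau v_1,z)$. Define
\begin{gather*}
 H_s(f)=\iint W^s|f|\,dz\,dx,\qquad Y_k(f)=\iint W^k|f|^{1+\eta}\,dz\,dx,\\
 P_f(m)=\sup_{\tau\ge0}\Big\|\int_{\R^3} W^2\,U(\tau)|f|\,dv\Big\|_{L^\infty_x},\qquad
 \|f\|_*=\int_0^\infty P_f(m)\,m^{3/2}\,dm,
\end{gather*}
and $[f]_k=\|f\|_*+Y_k(f)^{1/(1+\eta)}$. The supremum may be restricted to rational $\tau$, by lower semicontinuity. Free transport forward in time does not increase these norms. By Fatou's lemma they are lower semicontinuous under convergence in $L^1$. For $k\ge5$, H\"older's inequality gives the second of the bounds
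\begin{equation}\label{eq:norms}
 \Big\|\int W^2|f|\,dz\Big\|_{L^\infty_x}\le\|f\|_*,\qquad H_4(f)\le C\,Y_k(f)^{1/(1+\eta)} .
\end{equation}
We assume $f_0\ge0$ and $[f_0]_k<\infty$ for a large $k$. This holds whenever $0\le f_0\le CW^{-k-3}$, with $C$ of any size.

\subsection{Main results}

\begin{definition}[Mild solution]
A measurable $f\ge0$ is a mild solution of \eqref{eq:BME} if, along almost every characteristic $t\mapsto(x+tv_1,z)$, both $Q^\pm(f,f)$ are locally integrable and $f$ is absolutely continuous with derivative $Q(f,f)$ and initial value $f_0$. It is \emph{admissible} if $H_1(f(t))\le H_1(f_0)<\infty$ for all $t$. The same definitions apply on $\T^3\times Z$, with $v\cdot\nabla_x$ in place of $v_1\partial_x$.
\end{definition}

\begin{theorem}[Global existence and no gelation]\label{thm:main}
Assume \textnormal{(A1)--(A3)}. There is $k_0\ge5$, depending only on the collision kernel, with the following property. If $k\ge k_0$, $f_0\ge0$ and $[f_0]_k<\infty$, then \eqref{eq:BME} has a global mild solution $f\in C([0,\infty);L^1(W\,dz\,dx))$ such that
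\begin{equation}\label{eq:mainbound}
 \sup_{0\le t\le T}[f(t)]_k<\infty\qquad\text{for every }T>0 .
\end{equation}
The total particle number, mass, momentum and kinetic energy are constant in time. Moreover,
\begin{equation}\label{eq:mainlinear}
 \iint W\log W\,f(t)\,dz\,dx+\int_0^t\!\!\iiint\Sigma Bff_*\,dz\,dz_*\,dx\,ds\le C(1+t),
\end{equation}
and the mass tail is small at every point of space:
\begin{equation}\label{eq:maintail}
 \sup_{0\le t\le T}\Big\|\int_{\{m>R\}}mf(t)\,dz\Big\|_{L^\infty_x}\le\frac{C_T}{R}\qquad(R>0).
\end{equation}
\end{theorem}

\begin{theorem}[Uniqueness and stability]\label{thm:stab}
Regard the solution $f$ of Theorem~\ref{thm:main} as a function on $\T^3\times Z$. Every admissible mild solution $\tilde f$ on $\T^3\times Z$ satisfies
\[
 \sup_{0\le t\le T}H_1\big(f(t)-\tilde f(t)\big)\le C_T\,H_1\big(f_0-\tilde f(0)\big),
\]
where $C_T$ does not depend on $\tilde f$. In particular, $f$ is the only admissible mild solution with datum $f_0$, planar or not.
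\end{theorem}

\begin{remark}[Models covered, and limits of the result]
Assumption (A2) holds for $\kappa=S^p$, $\kappa=(1+S)^p$ and $\kappa=1-e^{-S}$. By Potter's bounds \cite[Theorem~1.5.6]{BGT}, it also holds for the regularly varying rates of \cite{LLb} that are $O(S^p)$ at infinity and comparable to $S^s$ near zero for some $s\in[0,1]$. In the notation of \cite{LLb}, boundedness of $\fb$ means $b(\xi)\le C|\xi|$. Case (b) includes $\lambda=\kappa(S)$ with $g$ proportional to $[\alpha(1-\alpha)]^j$. Flows between two specular walls are included, since uniqueness preserves the symmetry $(x,v_1)\mapsto(-x,-v_1)$.

The range (A3) has a heuristic meaning. A layer of particles of mass about $R$, with bounded total mass and relative speeds about $\delta$, is about $R^{p+\gamma-1}\delta^{2\gamma-1}$ mean free paths thick. This stays bounded as $R\to\infty$ and $\delta\to0$ exactly when $p+\gamma\le1$ and $\gamma\ge1/2$. We prove nothing outside (A3). For homogeneous data, \cite{LLb} gives existence for a larger range of exponents and under weaker assumptions on $f_0$.
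\end{remark}

\section{Bounded-Rate Approximate Solutions}\label{sec:approx}

For $N\ge1$ let
\[
 B_N=\frac{\lambda}{\kappa(S)}\min\{\kappa(S)E^\gamma,N\}\le B ,
\]
and let $Q_N^\pm$, $Q_N$, $\nu_N$ be the corresponding operators. In this section, constants without subscripts $N$ or $k$ depend only on the collision kernel.

\subsection{Redistribution in one collision}
For $s\in[0,1]$ and a unit vector $e$, put
\[
 \zeta(s,e)=\big|\sqrt{\alpha s}\,e+\sqrt{(1-\alpha)(1-s)}\,\sigma\big|^2 .
\]
Project this vector orthogonally to $e$ or to $\sigma$, and use $\max\{\alpha s,(1-\alpha)(1-s)\}\ge\alpha(1-\alpha)$. This gives the lower bound in
\begin{equation}\label{eq:zeta}
 \alpha(1-\alpha)\big(1-(e\cdot\sigma)^2\big)\le\zeta(s,e)\le1 ,
\end{equation}
and the upper bound is the Cauchy--Schwarz inequality. Let $\fh(s)=-s\log s-(1-s)\log(1-s)$, so that $s(1-s)\le\fh(s)\le1$.

\begin{lemma}[Outgoing share of the weight]\label{lem:share}
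Let $a=W'/\Sigma$. There are $C,h_0>0$ such that, for all incoming pairs and all $k\ge1$,
\[
 \av a=\tfrac12,\qquad \av{a^k}\le Ck^{-1/2},\qquad \av{\fh(a)}\ge h_0 .
\]
\end{lemma}

\begin{proof}
The variables $a$ and $1-a$ have the same law, so $\av a=1/2$. The total energy of the pair is $S|V|^2+E$. By \eqref{eq:out},
\[
 m'|v'|^2=(S|V|^2+E)\,\zeta(s,e),\qquad s=\frac{S|V|^2}{S|V|^2+E},
\]
where $e$ is the direction of $V$ (arbitrary if $V=0$). Hence $a\ge\min\{1/2,\alpha,\zeta(s,e)\}$. By \eqref{eq:zeta} and (A1), $\av{a^{-1/2}}\le C$. Since $(1-a)^k\le(ka)^{-1/2}$, we get $\av{a^k}=\av{(1-a)^k}\le Ck^{-1/2}$. Finally, $\fh(a)^{-1/2}\le a^{-1/2}+(1-a)^{-1/2}$, and Jensen's inequality gives the last bound.
\end{proof}

The next lemma replaces reversibility. It concerns the map $z\mapsto z'$ with the partner held fixed. Put
\[
 \mathcal D_\varepsilon=\{(z,z_*):\ m\le m_*,\ |n_1|\le\varepsilon\}.
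\]

\begin{lemma}[Following one particle]\label{lem:carrier}
There is $C_0\ge1$ such that, for every $\delta\in(0,1/2)$, one can find $\varepsilon\in(0,1)$ and a bounded, almost everywhere positive function $\Omega(z,z_*,\alpha,\sigma)$ with the following properties. For all $N$, all $z_*$ and all $\varphi\ge0$,
\begin{equation}\label{eq:carrier}
 \int B_N(z,z_*)\av{\Omega\,\varphi(z')}\,dz\le\int B_N(z,z_*)\varphi(z)\,dz .
\end{equation}
Moreover,
\begin{equation}\label{eq:Omega}
 \av{\Omega^{-2\eta}}\le C_0\quad\text{for all pairs},\qquad
 \av{\Omega^{-2\eta}}\le\delta\quad\text{on }\mathcal D_\varepsilon .
\end{equation}
\end{lemma}

\begin{proof}
Fix $z_*$. Write $\zeta=\zeta(\theta,n)$, $c=n\cdot\sigma$ and $\omega=\alpha^2\zeta^{5/2}$.

\step{Step 1: comparison of the rates.}
By \eqref{eq:out},
\begin{equation}\label{eq:utilde}
 \tilde u:=v'-v_*=\sqrt{\theta/\alpha}\,|u|\big(\sqrt{\alpha\theta}\,n+\sqrt{(1-\alpha)(1-\theta)}\,\sigma\big),
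 \qquad m'|\tilde u|^2=\zeta\,m|u|^2 .
\end{equation}
The pair $(z',z_*)$ has total mass $\tilde S\in[\alpha S,2S]$ and relative energy $\tilde E=m_*m'|\tilde u|^2/\tilde S$. Thus $E\le2\tilde E/\zeta$. By (A2), $\kappa(S)\le C\kappa(\tilde S)/\alpha$. It follows that
\[
 B_N(z,z_*)\le\frac{C}{\alpha\zeta}\,B_N(z',z_*).
\]
Put $d\varpi=dm\,du/|u|^3$ and $\Psi(z)=(m|u|^2)^{3/2}B_N(z,z_*)\varphi(z)$. Then $dz=(m|u|^2)^{3/2}d\varpi$, and
\begin{equation}\label{eq:Psi}
 \int\Psi\,d\varpi=\int B_N\varphi\,dz,\qquad
 B_N(z,z_*)\,\omega\,\varphi(z')\,dz\le C\alpha\,\Psi(z')\,d\varpi .
\end{equation}

\step{Step 2: change of variables.}
Let $\tilde n=\tilde u/|\tilde u|$, and let $\chi$ be the angle between $n$ and $\tilde n$. By \eqref{eq:utilde}, both $\chi$ and $|\tilde u|/|u|$ depend only on $(\theta,\alpha,c)$. Let $\pi_\varepsilon(\tilde n,\chi)$ be the fraction of the circle $\{e\in\mathbb S^2:e\cdot\tilde n=\cos\chi\}$ on which $|e_1|\le\varepsilon$.

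Bound $g$ and $\fb$ by constants, and fix $(m,\alpha,c)$. The measure $d|u|/|u|$ is invariant under dilations. If $(n,\sigma)$ is uniform subject to $n\cdot\sigma=c$, then $\tilde n$ is uniform, and given $\tilde n$ the vector $n$ is uniform on the circle above. Hence integrating $\one_{\{|n_1|\le\varepsilon\}}\Psi(z')$ in $u$ and $\sigma$ gives
\[
 \int\pi_\varepsilon(\tilde n,\chi)\,\Psi(m',v_*+\tilde u)\,\frac{d\tilde u}{|\tilde u|^3}.
\]
Next, $\alpha\,dm=dm'$ for fixed $\alpha$. Together with \eqref{eq:Psi}, this proves that for every set $\mathcal G$ of values of $(\theta,\alpha,c)$,
\begin{equation}\label{eq:cov}
 \int B_N\one_{\{|n_1|\le\varepsilon\}}\av{\one_{\mathcal G}\,\omega\,\varphi(z')}\,dz
 \le C_1\Big(\sup_{\mathcal G}\sup_{\tilde n}\pi_\varepsilon\Big)\int B_N\varphi\,dz .
\end{equation}
Taking $\varepsilon=1$ removes the restriction on $n_1$.

\step{Step 3: choice of $\Omega$.}
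Let $\mathcal G_\rho=\{\theta\le1/2,\ |\sin2\chi|\ge\rho\}$. If $\sin2\chi\ne0$, the circle is neither a point nor a great circle, so it meets $\{e_1=0\}$ in at most two points. The upper semicontinuous functions $\pi_\varepsilon$ therefore decrease to zero as $\varepsilon\downarrow0$ on the compact set $\{|\sin2\chi|\ge\rho\}$. By Dini's theorem the convergence is uniform.

For $\theta\le1/2$, \eqref{eq:utilde} and $\zeta\le1$ give
\[
 |\sin2\chi|\ge(1-\alpha)\sqrt{1-c^2}\,\Big|c+\sqrt{\tfrac{\alpha\theta}{(1-\alpha)(1-\theta)}}\Big| .
\]
Thus $\av{|\sin2\chi|^{-1/2}}\le C$, and $\av{1-\one_{\mathcal G_\rho}}\le C\sqrt\rho$. Also $\av{\omega^{-4\eta}}\le C$, by \eqref{eq:zeta} and $18\eta<1$. Set
\[
 \Omega=\frac{\omega}{2C_1}\big(1+L\,\one_{\mathcal G_\rho}\one_{\{|n_1|\le\varepsilon\}}\big).
\]
The first bound in \eqref{eq:Omega} holds for all $L,\rho,\varepsilon>0$. On $\mathcal D_\varepsilon$, the Cauchy--Schwarz inequality gives $\av{\Omega^{-2\eta}}\le CL^{-2\eta}+C\rho^{1/4}$. Choose $L$ and $\rho$ to make this at most $\delta$. Then choose $\varepsilon$ so that $L\pi_\varepsilon\le1$ on $\mathcal G_\rho$. Two applications of \eqref{eq:cov} give \eqref{eq:carrier}.
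\end{proof}

We shall combine \eqref{eq:carrier} with the elementary inequality
\begin{equation}\label{eq:young}
 st^\eta\le\beta\,t^{1+\eta}+\beta^{-\eta}s^{1+\eta}\qquad(s,t\ge0,\ \beta>0),
\end{equation}
which follows by distinguishing $s\le\beta t$ from $s>\beta t$.

\subsection{Dispersion and existence}

\begin{lemma}[Dispersion of the gain term]\label{lem:disp}
For $f,h\ge0$ and $\tau,\Lambda>0$,
\[
 \|U(\tau)Q_N^+(f,h)\|_*\le C\Lambda\|f\|_*\|h\|_*
 +C\Big(1+\frac1{\tau\Lambda}\Big)\iiint\Sigma^3B_Nfh_*\,dz\,dz_*\,dx .
\]
\end{lemma}

\begin{proof}
For $0<m'<S$ put $\beta=\sqrt{(S-m')/m'}$. The first component of a uniform unit vector in $\R^3$ is uniform on $[-1,1]$. So by (A1), the pair $(m',v_1')$ has a density at $(m',\xi)$ bounded by $C(S\beta r)^{-1}\one_{\mathcal A}$, where $\mathcal A=\{m'<S,\ |\xi-V_1|\le\beta r\}$. Let $\tau'\ge\tau$. Testing \eqref{eq:Qplus} against functions of $(x+\tau'v_1',m')$ shows that, for almost every $(x,m')$,
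\begin{multline*}
 m'^{3/2}\int W'^2Q_N^+(f,h)(x-\tau'v_1',m',v')\,dv'\\
 \le C\int_\R\iint\frac{\Sigma^2B_N}{S\beta r}\,\one_{\mathcal A}\,f(x-\tau'\xi,z)\,h(x-\tau'\xi,z_*)\,dz\,dz_*\,d\xi .
\end{multline*}
We bound the right side uniformly in $x$ and $\tau'$.

\step{Step 1: the part with $B\le\Lambda$.}
Fix $m\ge m_*$; the other case is symmetric. Since $B=\lambda S^\gamma r^{2\gamma}$ and $2\gamma\ge1$, there is $r_0=r_0(m,m_*,\Lambda)$ such that $B\le\Lambda$ implies $r\le r_0$ and $B/r\le\Lambda/r_0$. As $z$ is the heavier particle, $|v-V|\le r$. Hence $|\xi-v_1|\le(1+\beta)r_0$ on $\mathcal A$.

Use $\Sigma\le2WW_*$. The integral of $W_*^2h$ in $v_*$ is at most $P_h(m_*)$. After the substitution $\xi=v_1+\xi'$, the integral of $W^2f$ in $(v,\xi')$ is at most $2(1+\beta)r_0P_f(m)$. The contribution of this part is therefore at most
\[
 C\Lambda\iint\one_{\{m'<S\}}\frac{1+\beta^{-1}}{S}\,
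 \big(P_f(m)P_h(m_*)+P_h(m)P_f(m_*)\big)(mm_*)^{3/2}\,dm\,dm_* .
\]

\step{Step 2: the part with $B>\Lambda$.}
For fixed $(z,z_*)$, the point $y=x-\tau'\xi$ covers $\T$ at most $1+2\beta r\tau'$ times on $\mathcal A$. By \eqref{eq:B}, $1/r\le C\Sigma/\Lambda$. The contribution is at most
\[
 C\iiint\one_{\{m'<S\}}\frac{\Sigma^2B_N}{S}\Big(1+\frac{\Sigma}{\beta\tau\Lambda}\Big)f(y,z)h(y,z_*)\,dz\,dz_*\,dy .
\]
To finish, integrate both bounds in $m'$ and use $S^{-1}\int_0^S(1+\beta^{-1})\,dm'\le C$.
\end{proof}

\begin{proposition}[Solutions of the truncated equations]\label{prop:approx}
Let $k\ge5$, $f_0\ge0$ and $[f_0]_k<\infty$. For every $N$, the equation
\[
 \partial_tf_N+v_1\partial_xf_N=Q_N(f_N,f_N),\qquad f_N(0)=f_0+N^{-1}e^{-W},
\]
has a mild solution on an interval $[0,T_N)$, and $H_1(f_N(t))$ is constant. On compact subintervals, $[f_N]_k$ and $Y_k(Q_N^\pm(f_N,f_N))$ are bounded and $f_N\ge ce^{-W}$ for some $c>0$. If $T_N<\infty$, then $[f_N(t)]_k$ is unbounded as $t\uparrow T_N$.
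\end{proposition}

\begin{proof}
Let $f,h,\varphi\ge0$ with $Y_k(f)=Y_k(\varphi)=1$. On $\{W\ge W_*\}$ we have $W'\le2W$. Apply \eqref{eq:young} with $\beta=\Omega$, and then Lemma~\ref{lem:carrier} with $\delta=1/4$. Since $B_N\le CN$,
\[
 \iiint_{\{W\ge W_*\}}B_Nfh_*\av{W'^k\varphi(z')^\eta}\le C_{N,k}\|h\|_* .
\]
On $\{W<W_*\}$, exchange the roles of $f$ and $h$. By duality,
\[
 Y_k\big(Q_N^+(f,h)\big)^{1/(1+\eta)}\le C_{N,k}[f]_k[h]_k .
\]
By \eqref{eq:B} and \eqref{eq:norms},
\begin{equation}\label{eq:C3}
 \iiint\Sigma^3B_Nfh_*\le C\big(H_4(f)\|h\|_*+\|f\|_*H_4(h)\big).
\end{equation}
Lemma~\ref{lem:disp} with $\Lambda=\tau^{-1/2}$ and the bound $\nu_N[h]\le CN\|h\|_*$ now give
\[
 [U(\tau)Q_N^\pm(f,h)]_k\le C_{N,k}(1+\tau^{-1/2})[f]_k[h]_k .
\]
Consider the space of $f\in C([0,T];L^1)$ with norm $\sup_t[f(t)]_k$, which is complete by lower semicontinuity. The map
\[
 f\longmapsto U(t)f_N(0)+\int_0^tU(t-s)\big(Q_N^+(|f|,|f|)-f\nu_N[|f|]\big)(s)\,ds
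\]
is a contraction on a ball of this space, for a time $T$ depending only on $N$, $k$ and $[f_N(0)]_k$. An integrating factor shows that the fixed point satisfies
\[
 f_N(t)\ge N^{-1}e^{-W}\exp\Big(-CN\int_0^t\|f_N\|_*\,ds\Big).
\]
Iteration gives the maximal solution and the continuation criterion. Finally, $H_1$ is conserved because $W$ is a collision invariant and $WQ_N^\pm$ is integrable.
\end{proof}

By these bounds and H\"older's inequality, the functions $W^kf_N^\eta Q_N^\pm$ and
\[
 \big(W^2+W|\log f_N|+|\log m|\big)Q_N^\pm
\]
are integrable over $\T\times Z$, locally uniformly on $[0,T_N)$. This justifies the chain rules along characteristics and the symmetrizations used below.

\section{Uniform No-Gelation Estimate}\label{sec:nogel}

In this section and the next, $f=f_N$ and $t<T_N$. Constants may depend on $k$ and $f_0$, but not on $N$ or $T_N$. Put
\[
 d\fm=B_Nff_*\,dz\,dz_*\,dx,\qquad \cC_s(t)=\int\Sigma^s\,d\fm,\qquad
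 \cN_\ell(h)=\sup_{I}\int_I\!\int|h|\,dz\,dx,
\]
where $I$ ranges over the intervals of length $\ell$ in $\T$. Since $\av{W'}=\Sigma/2$, we have $\|WQ_N(f,f)\|_{L^1}\le\cC_1$.

\begin{proposition}[No-gelation estimate]\label{prop:nogel}
For $t<T_N$ and $0<\ell<1$,
\[
 \iint W\log W\,f(t)+\int_0^t\cC_1\,ds\le C(1+t),\qquad
 \cN_\ell(Wf(t))\le\frac{C(1+t)}{\log(1/\ell)} .
\]
\end{proposition}

We shall use two elementary facts. Let $h\ge0$ on $\T\times Z$ and $0<\Pi\in L^1(Z)$. Then
\begin{equation}\label{eq:conc}
 h\log^-(h/\Pi)\le\Pi,\qquad
 \cN_\ell(h)\le\sqrt\ell\,\|\Pi\|_{L^1}+\frac{2}{\log(1/\ell)}\iint h\log^+(h/\Pi).
\end{equation}
For the second, split the integral according to whether $h\le\ell^{-1/2}\Pi$.

\subsection{A weighted entropy}

\begin{lemma}[Weighted entropy inequality]\label{lem:entropy}
There are $K\ge5$ and $\vartheta,\varepsilon\in(0,1/2)$, depending only on the collision kernel, such that $\mathcal E(t)=\iint Wf\log(W^Kf)$ satisfies
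\[
 \mathcal E'+\cC_1\le\frac K2\int_{\mathcal L\cap\{|n_1|>\varepsilon\}}\Sigma\,d\fm,
 \qquad \mathcal L=\{\min\{W,W_*\}\ge\vartheta\Sigma\}.
\]
\end{lemma}

\begin{proof}
Since $\iint WQ_N=0$, we have $\mathcal E'=J_1+KJ_2$, where
\[
 J_1=\iint WQ_N\log f,\qquad J_2=\iint WQ_N\log W .
\]

\step{Step 1: the term $J_1$.}
Write $f'=f(t,x,z')$. The gain part of $J_1$ is $\int\Sigma\av{a\log f'}\,d\fm$. The average is symmetric in $(z,z_*)$, so $\Sigma$ can be replaced by $2W$. As $\av{2a}=1$,
\[
 J_1=\int W\av{2a\log(f'/f)}\,d\fm .
\]
Take $\Omega$ and $\varepsilon$ from Lemma~\ref{lem:carrier}, with $\delta$ to be chosen. We may decrease $\varepsilon$ in \eqref{eq:Omega}, so assume $\varepsilon<1/2$. The inequality $\log s\le s$ gives
\[
 f\log(f'/f)\le\Omega f'+f\log(1/\Omega).
\]
Since $Wa\le W'$, \eqref{eq:carrier} with $\varphi=Wf$ bounds the contribution of $\Omega f'$ by $2\int W\,d\fm=\cC_1$. Jensen's inequality for the probability $\av{2a\,\cdot\,}$ gives
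\[
 \av{2a\log(1/\Omega)}\le\frac1{2\eta}\log\big(2\av{\Omega^{-2\eta}}\big).
\]
By \eqref{eq:Omega}, with $C_2$ independent of $\delta$,
\begin{equation}\label{eq:J1}
 J_1\le C_2\,\cC_1-\frac1{2\eta}\log\frac1{2\delta}\int_{\mathcal D_\varepsilon}W\,d\fm .
\end{equation}

\step{Step 2: the term $J_2$.}
We have $W'\log W'+W_*'\log W_*'=\Sigma\log\Sigma-\Sigma\fh(a)$, and likewise for the incoming pair. Hence
\[
 J_2=\frac12\int\Sigma\big(\fh(W/\Sigma)-\av{\fh(a)}\big)\,d\fm .
\]
Choose $\vartheta<1/2$ with $\fh(\vartheta)\le h_0/2$. Lemma~\ref{lem:share} gives
\begin{equation}\label{eq:J2}
 J_2\le-\frac{h_0}4\,\cC_1+\frac12\int_{\mathcal L}\Sigma\,d\fm .
\end{equation}

\step{Step 3: choice of the constants.}
Take $K\ge5$ with $Kh_0/4\ge C_2+1$. By the symmetry of $\fm$,
\[
 \frac K2\int_{\mathcal L\cap\{|n_1|\le\varepsilon\}}\Sigma\,d\fm
 \le K\int_{\mathcal L\cap\mathcal D_\varepsilon}\Sigma\,d\fm
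 \le\frac K\vartheta\int_{\mathcal D_\varepsilon}W\,d\fm .
\]
For small $\delta$ this is cancelled by the last term of \eqref{eq:J1}. Adding \eqref{eq:J1} and $K$ times \eqref{eq:J2} proves the lemma.
\end{proof}

\subsection{Counting crossings}
For $0<\ell\le1$, let $\psi$ be the periodic function equal to $(1-y/\ell)_+$ on $[0,1)$. Let $\phi(z,z_*)$ be measurable with $|\phi|\le1$ and $0\le u_1\phi\le A$. Define
\[
 \mathcal I(h,\tilde h)=\int_{\T^2}\int_{Z^2}\psi(y-x)\,\phi(z,z_*)\,h(x,z)\,\tilde h(y,z_*)\,dz\,dz_*\,dx\,dy .
\]
Then
\begin{equation}\label{eq:I}
 |\mathcal I(h,\tilde h)|\le\min\big\{\|h\|_{L^1}\cN_\ell(\tilde h),\ \cN_\ell(h)\|\tilde h\|_{L^1}\big\}.
\end{equation}

\begin{lemma}[Crossing inequality]\label{lem:cross}
Let $h,\tilde h\ge0$ be mild solutions of $\partial_th+v_1\partial_xh=G$ and $\partial_t\tilde h+v_1\partial_x\tilde h=\tilde G$, with integrable initial data and $G,\tilde G\in L^1((0,t)\times\T\times Z)$. Then
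\begin{multline*}
 \int_0^t\!\!\iiint u_1\phi\,h\tilde h_*\,dz\,dz_*\,dx\,ds
 \le\mathcal I(h,\tilde h)(0)-\mathcal I(h,\tilde h)(t)\\
 +\int_0^t\Big(\frac A\ell\|h\|_{L^1}\|\tilde h\|_{L^1}+\mathcal I(G,\tilde h)+\mathcal I(h,\tilde G)\Big)ds .
\end{multline*}
\end{lemma}

\begin{proof}
Replace $\psi$ by $\psi*\varrho$, where $\varrho\ge0$ is a standard mollifier. Since $\psi'=\delta_0-\ell^{-1}\one_{(0,\ell)}$, we have $(\psi*\varrho)'\ge\varrho-1/\ell$. Along a pair of characteristics, $y-x$ has derivative $-u_1$. Differentiating the mollified functional along characteristics thus gives the stated inequality, with $\varrho(y-x)$ in place of the Dirac mass on the left. Now let $\varrho$ tend to $\delta_0$. Fatou's lemma applies on the left and dominated convergence on the right.
\end{proof}

We make two choices of $\phi$. The first is
\[
 \phi_A=\operatorname{sgn}(u_1)\min\{1,A/|u_1|\},\qquad u_1\phi_A=\min\{|u_1|,A\}.
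\]
The second is $\phi=mm_*u_1/(WW_*)$, for which $|\phi|\le1$ and $0\le u_1\phi\le2$. Use it with $\ell=1$ and $h=\tilde h=Wf$. The two source terms vanish, because $\int mQ_N\,dz=\int mv_1Q_N\,dz=0$. This gives Bony's estimate
\begin{equation}\label{eq:bony}
 \int_0^t\!\!\iiint mm_*u_1^2\,ff_*\le C(1+t).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:nogel}]
Let $\mathcal R(t)$ be the right side in Lemma~\ref{lem:entropy}. We claim that
\begin{equation}\label{eq:claim}
 \int_0^t\mathcal R\,ds\le C(1+t)+\frac12\int_0^t\cC_1\,ds .
\end{equation}
On the set $\mathcal L\cap\{|n_1|>\varepsilon\}$ we have $\Sigma\le\vartheta^{-1}\min\{W,W_*\}$ and $|u|\le|u_1|/\varepsilon$.

\step{Step 1: case \textnormal{(a)}.}
Let $A\ge1$. If $(SE/\Sigma^2)^{\gamma-1/2}\le1/A$, then \eqref{eq:B} gives $\Sigma B\le C\Sigma^2\min\{|u|/A,1\}$. Otherwise $\Sigma B\le C\Sigma^2\le C_ASE$, because $\gamma>1/2$. Since $SE=mm_*|u|^2$, on the set in question
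\[
 \Sigma B\le\frac CA\,WW_*\min\{|u_1|,A\}+C_A\,mm_*u_1^2 ,
\]
with $C$ independent of $A$. Apply Lemma~\ref{lem:cross} with $\phi_A$, $\ell=1$ and $h=\tilde h=Wf$. The source terms are bounded by $H_1(f)\,\cC_1$ each. Together with \eqref{eq:bony}, this yields
\[
 \int_0^t\mathcal R\,ds\le C_A(1+t)+\frac CA\int_0^t\cC_1\,ds .
\]
A large $A$ gives \eqref{eq:claim}.

\step{Step 2: case \textnormal{(b)}.}
Here
\[
 (mm_*)^jB_N\,g(\alpha)\,\fb=S^{2j}\min\{\kappa E^\gamma,N\}\,g(\theta)g(\alpha)\,\fb
\]
is invariant under the exchange in \eqref{eq:inv}. Boltzmann's symmetrization shows that $\iint f\log(m^{-j}f)$ is nonincreasing. Its initial value is bounded in terms of $[f_0]_k$. Take $\Pi=m^jW^{-j-3}$. Since $H_1$ is conserved, \eqref{eq:conc} gives $\iint f\log^+(f/\Pi)\le C$, and then $\cN_\ell(f)\le C/\log(1/\ell)$. Put $\mu=(1+q)/2<1$. By H\"older's inequality,
\[
 \cN_\ell(W^\mu f)\le\cN_\ell(f)^{1-\mu}H_1(f)^\mu\le C\big(\log(1/\ell)\big)^{\mu-1}.
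\]
On the set in question, \eqref{eq:B} gives $\Sigma B\le C(WW_*)^\mu\min\{|u_1|,1\}$. Apply Lemma~\ref{lem:cross} with $\phi_1$ and $h=\tilde h=W^\mu f$, and use \eqref{eq:I}:
\[
 \int_0^t\mathcal R\,ds\le C\Big(1+\frac t\ell\Big)+C\big(\log(1/\ell)\big)^{\mu-1}\int_0^t\cC_1\,ds .
\]
A small $\ell$ gives \eqref{eq:claim}.

\step{Step 3: conclusion.}
The integral $\int_0^t\cC_1\,ds$ is finite, and $\mathcal E(0)$ is bounded above in terms of $[f_0]_k$. Lemma~\ref{lem:entropy}, \eqref{eq:claim} and the first part of \eqref{eq:conc} with $h=Wf$, $\Pi=W^{1-K}$ give
\[
 \iint Wf\log^+(W^Kf)+\frac12\int_0^t\cC_1\,ds\le C(1+t).
\]
The bound for $\cN_\ell(Wf)$ follows from the second part of \eqref{eq:conc}. Where $W^Kf\ge W$, we have $\log W\le\log^+(W^Kf)$. Elsewhere $Wf\log W\le W^{2-K}\log W$, which is integrable because $K\ge5$. This bounds $\iint W\log W\,f$.
\end{proof}

\section{Higher Moments and Local Densities}\label{sec:bounds}

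Fix $T>0$. The estimates of this section hold for $t<\min\{T,T_N\}$.

\subsection{Propagation of a weighted $L^{1+\eta}$ norm}

\begin{proposition}[Uniform higher moments]\label{prop:moments}
There is $k_0\ge5$, depending only on the collision kernel, such that for $k\ge k_0$,
\[
 Y_k(f(t))+H_4(f(t))+\int_0^t\cC_3\,ds\le C_T .
\]
\end{proposition}

\begin{proof}
Put $h=W^kf^{1+\eta}$, $Y=\|h\|_{L^1}$, and
\[
 D=\iint h\,\nu_N[f],\qquad \Gamma=\iint W^kf^\eta Q_N^+(f,f),\qquad
 X=\iiint\min\{|u_1|,1\}\,h\,W_*f_* .
\]
All three are locally bounded in time, by Proposition~\ref{prop:approx}. The function $h$ solves a transport equation with a source $G$, and
\begin{equation}\label{eq:Yprime}
 Y'=(1+\eta)(\Gamma-D),\qquad \|G\|_{L^1}\le2(\Gamma+D).
\end{equation}

\step{Step 1: the gain term.}
We show that
\begin{equation}\label{eq:gain}
 \Gamma\le\tfrac12D+CX .
\end{equation}
We have $\Gamma=\int\av{W'^kf'^\eta}\,d\fm$, with a symmetric integrand. The set
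\[
 \mathcal S=\{W_*\le W/k\}\cup\{W/k<W_*<kW,\ m\le m_*\}
\]
and its image under $z\leftrightarrow z_*$ cover all pairs. Thus we follow the particle of larger weight when the weights are very unequal, and the one of smaller mass when they are comparable. Apply \eqref{eq:young} with $\beta=\Omega/8$, and then \eqref{eq:carrier} with $\varphi=h$. Since $2\cdot8^\eta<4$,
\[
 \Gamma\le\frac14D+4\iiint_{\mathcal S}\Theta\,B_Nhf_*,\qquad
 \Theta=\av{(W'/W)^k\,\Omega^{-\eta}} .
\]
By the Cauchy--Schwarz inequality,
\[
 \Theta\le(1+W_*/W)^k\av{a^{2k}}^{1/2}\av{\Omega^{-2\eta}}^{1/2}.
\]
We distinguish three regions of $\mathcal S$.

If $W_*\le W/k$, Lemmas~\ref{lem:share} and~\ref{lem:carrier} give $\Theta\le Ck^{-1/4}$, with $C$ depending only on the kernel and not on $\delta$. Choose $k_0$ so that this is at most $1/16$ for $k\ge k_0$.

If the weights are comparable and $|n_1|\le\varepsilon$, the pair lies in $\mathcal D_\varepsilon$, and $\Theta\le(1+k)^k\sqrt\delta$. Choose $\delta$ so that this is at most $1/16$. This fixes $\varepsilon$.

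If the weights are comparable and $|n_1|>\varepsilon$, then $\Theta\le C$, and \eqref{eq:B} gives $B\le CW_*\min\{|u_1|,1\}$.

The first two regions contribute at most $D/4$ and the third at most $CX$. This proves \eqref{eq:gain}.

\step{Step 2: the crossing term.}
Let $n_\ell$ be the supremum of $\cN_\ell(Wf(t))$ over $t<\min\{T,T_N\}$. By Proposition~\ref{prop:nogel}, $n_\ell\le C_T/\log(1/\ell)$. Apply Lemma~\ref{lem:cross} with $\phi_1$ and $\tilde h=Wf$. By \eqref{eq:I}, \eqref{eq:Yprime} and \eqref{eq:gain},
\[
 \int_0^tX\,ds\le n_\ell\big(Y(0)+Y(t)\big)+\int_0^t\Big[\Big(\frac C\ell+\cC_1\Big)Y+Cn_\ell(D+X)\Big]ds .
\]
On the other hand, \eqref{eq:Yprime} and \eqref{eq:gain} give
\[
 Y(t)+\frac12\int_0^tD\,ds\le Y(0)+C\int_0^tX\,ds .
\]
For small $\ell$, depending on $T$, the terms containing $n_\ell$ can be absorbed. We obtain
\[
 Y(t)+\int_0^tD\,ds\le CY(0)+C_T\int_0^t(1+\cC_1)Y\,ds .
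\]
This inequality is linear, and $\int_0^t\cC_1\,ds\le C_T$ by Proposition~\ref{prop:nogel}. Gronwall's lemma bounds $Y$ and $\int_0^tD\,ds$.

\step{Step 3: moments and collision counts.}
The bound for $H_4$ follows from \eqref{eq:norms}. Distinguishing $f^\eta\ge W^{3-k}$ from the opposite case gives $W^3f\le h+W^{-37}$ for $k\ge5$. Since $B\le CWW_*$,
\[
 \cC_3\le8\iint W^3f\,\nu_N[f]\le8D+CH_1(f).\qedhere
\]
\end{proof}

\subsection{Bound for the local densities}

\begin{proposition}[Uniform density bound]\label{prop:density}
If $k\ge k_0$, then $\|f(t)\|_*\le C_T$. Consequently $T_N=\infty$, and $[f_N(t)]_k\le C_T$ for all $N$ and all $t\le T$.
\end{proposition}

\begin{proof}
Let $R(t)=\max\{3,\sup_{s\le t}\|f(s)\|_*\}$. Take $t_1<t\le t_2\le t_1+1$ and write $R=R(t_2)$. Drop the loss term in Duhamel's formula. By Lemma~\ref{lem:disp}, for any positive function $\Lambda(s)$,
\begin{equation}\label{eq:duhamel}
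 \|f(t)\|_*\le\|f(t_1)\|_*+C\int_{t_1}^t\Big[\Lambda R^2+\Big(1+\frac1{(t-s)\Lambda}\Big)\cC_3(s)\Big]ds .
\end{equation}
By \eqref{eq:C3} and Proposition~\ref{prop:moments}, $\cC_3(s)\le C_TR$. The choice $\Lambda=(t-s)^{-1/2}$ shows that $R(\cdot)$ is continuous.

Let $\delta\in(0,1)$ and $\tau_0=\delta^2/R$. For $t-s\le\tau_0$, take $\Lambda=(R(t-s))^{-1/2}$. This range contributes at most
\[
 C_T\big(R^{3/2}\tau_0^{1/2}+R\tau_0\big)\le C_T\,\delta R
\]
to \eqref{eq:duhamel}. For $\tau_0<t-s\le1$, take
\[
 \Lambda=\frac{\delta}{R\,(t-s)\log(1/\tau_0)} .
\]
This range contributes at most
\[
 C\delta R+C\Big(1+\frac R\delta\log\frac R{\delta^2}\Big)\int_{t_1}^{t_2}\cC_3\,ds .
\]
Fix $\delta$ small, depending on $T$, and take the supremum over $t$. Then
\[
 R(t_2)\le R(t_1)+\frac14R(t_2)+C_TR(t_2)\log R(t_2)\int_{t_1}^{t_2}\cC_3\,ds .
\]
Let $s_i$ be the first time at which $R$ equals $2^iR(0)$. Whether or not $s_{i+1}-s_i\le1$, we conclude that
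\[
 \int_{s_i}^{s_{i+1}}(1+\cC_3)\,ds\ge\frac{c_T}{i+1+\log R(0)} ,\qquad c_T>0 .
\]
The sum of the left sides is at most $C_T$ by Proposition~\ref{prop:moments}, while the harmonic series diverges. The number of doublings before time $\min\{T,T_N\}$ is therefore bounded independently of $N$. This bounds $\|f\|_*$. The continuation criterion of Proposition~\ref{prop:approx} gives $T_N=\infty$.
\end{proof}

\section{Passage to the Limit and Global Existence}\label{sec:limit}

The next lemma is a one-sided comparison in the spirit of the weak--strong uniqueness theorem of Lions \cite{Li}. It holds on $\T$ and on $\T^3$, with the same proof.

\begin{lemma}[Stability]\label{lem:stab}
Let $f,\tilde f\ge0$ be mild solutions on $[0,T]$ with right sides $Q(f,f)+G$ and $Q(\tilde f,\tilde f)+\tilde G$, where $WG$ and $W\tilde G$ are integrable. Suppose that $H_1(f(t))$ is constant, that $H_1(\tilde f(t))\le H_1(\tilde f(0))<\infty$, and that $\int W^2f\,dz\le R$ almost everywhere. Then, for $t\le T$,
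\[
 H_1\big(f(t)-\tilde f(t)\big)\le e^{CRt}\Big(H_1\big(f(0)-\tilde f(0)\big)+2\int_0^tH_1(G-\tilde G)\,ds\Big).
\]
\end{lemma}

\begin{proof}
Let $w=f-\tilde f$. We have $ff_*-\tilde f\tilde f_*\le w_+f_*+f(w_+)_*$. On $\{w>0\}$ we also have
\[
 \tilde f\nu[\tilde f]-f\nu[f]\le-w_+\nu[f]+f\nu[|w|].
\]
Hence, along almost every characteristic,
\[
 \frac{d}{dt}w_++w_+\nu[f]\le2Q^+(w_+,f)+f\nu[|w|]+|G-\tilde G| .
\]
Multiply by $W$ and integrate. Since $w_+\le f$ and $B\le CWW_*$, all terms are finite. The first term on the right gives $\iiint B(W+W_*)w_+f_*$, and its part with $W$ cancels the loss term on the left. The remaining collision terms are at most
\[
 2\iiint B\,W_*f_*\,|w|\le CR\,H_1(w).
\]
Thus
\[
 H_1(w_+(t))\le H_1(w_+(0))+\int_0^t\big(CR\,H_1(w)+H_1(G-\tilde G)\big)\,ds .
\]
Finally, $H_1(w)=2H_1(w_+)+H_1(\tilde f)-H_1(f)$, and the last difference does not exceed its initial value. Gronwall's lemma completes the proof.
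\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:stab}]
Fix $T>0$ and $k\ge k_0$.

\step{Step 1: convergence.}
The function $f_N$ solves the full equation with the source $G_N=Q_N(f_N,f_N)-Q(f_N,f_N)$. Since $0\le B-B_N\le CB^2/N$, Proposition~\ref{prop:density} and \eqref{eq:norms} give
\[
 H_1(G_N)\le\frac CN\iiint\Sigma^3f_N(f_N)_*\le\frac{C_T}N .
\]
By Lemma~\ref{lem:stab}, $(f_N)$ is a Cauchy sequence in $C([0,T];L^1(W\,dz\,dx))$ for every $T$. Its limit $f$ is nonnegative and has initial value $f_0$. It satisfies \eqref{eq:mainbound} by lower semicontinuity.

\step{Step 2: the equation and the conservation laws.}
Since $B\le CWW_*$,
\[
 \|Q^\pm(f_N,f_N)-Q^\pm(f,f)\|_{L^1}\le C\big(\|f_N\|_*+\|f\|_*\big)H_1(f_N-f)\longrightarrow0
\]
uniformly on $[0,T]$. Passing to the limit in Duhamel's formula shows that $f$ is a mild solution. Moreover $H_1(Q^\pm(f,f))\le CH_2(f)\|f\|_*\le C_T$. We may therefore test the equation with $1$, $m$, $mv$ and $m|v|^2$, which gives the conservation laws.

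\step{Step 3: the remaining assertions.}
Estimate \eqref{eq:mainlinear} follows from Proposition~\ref{prop:nogel} and Fatou's lemma. Estimate \eqref{eq:maintail} follows from $m\one_{\{m>R\}}\le W^2/R$ and \eqref{eq:norms}. Theorem~\ref{thm:stab} is Lemma~\ref{lem:stab} on $\T^3$ with $G=\tilde G=0$.
\end{proof}

\end{document}
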